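\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Res}{Res}
\let\ge\geqslant
\let\le\leqslant
\let\phi\varphi
\let\epsilon\varepsilon
\newtheorem*{BogTheorem}{Bogopolski's Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{TestTheorem}{Test-Word Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Verbally closed linear subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Verbally closed subgroups are known to be retracts under various hypotheses of negative curvature. We treat finitely generated linear groups $H$, over any field, that have no nontrivial finite or abelian normal subgroups. If $H$ is verbally closed in a finitely generated group $G$, then some homomorphism $G\to H$ is injective on $H$. In particular, $H$ is a retract if it is co-Hopfian. The reason is that the value of a single word determines a generating tuple of $H$ up to an automorphism of the ambient algebraic group.
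\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. One says that $H$ is \emph{verbally closed} in $G$ \cite{MR14} if solvability in $G$ implies solvability in $H$ for every equation
$$
w(x_1,\dots,x_n)=h,\qquad w\in F(x_1,\dots,x_n),\quad h\in H.
$$
If the same implication holds for all finite systems of equations with coefficients in $H$, then $H$ is \emph{algebraically closed} in $G$. Retracts have both properties. A group is \emph{strongly verbally closed} \cite{Mazh18} if it is algebraically closed wherever it is verbally closed.

Myasnikov and Roman'kov \cite{MR14} identified the verbally closed subgroups of a free group of finite rank with its retracts. Klyachko and Mazhuga \cite{KM18} found that the ambient group is irrelevant: free groups, and many virtually free ones, are strongly verbally closed. After the extensions in \cite{KMM18} and \cite{Mazh19}, this line of work reached the following result.

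\begin{BogTheorem}[\cite{Bog22}, \cite{Bog19}]
An acylindrically hyperbolic group with no nontrivial finite normal subgroups is strongly verbally closed.
\end{BogTheorem}

Abelian groups \cite{Mazh18} and many finite groups \cite{KMO23} are strongly verbally closed as well. We consider finitely generated linear groups, where no action on a hyperbolic space need be available. We assume no discreteness, arithmeticity or rigidity, and the characteristic is arbitrary.

Let $H$ be a linear group with no nontrivial finite or abelian normal subgroups. A \emph{semisimple embedding} of $H$ is a faithful completely reducible representation over an algebraically closed field such that the identity component $S$ of the Zariski closure is semisimple. Such embeddings exist, and conjugation makes $H$ a subgroup of the group $\Aut S$ of algebraic automorphisms of $S$ (see Section~3). We call $H$ \emph{incompressible} if, for at least one semisimple embedding, $H$ is not conjugate in $\Aut S$ to a proper subgroup of itself. This certainly holds if $H$ is \emph{co-Hopfian}, that is, not isomorphic to a proper subgroup of itself.

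\begin{MainTheorem}
Let $H$ be a finitely generated linear group with no nontrivial finite or abelian normal subgroups. Suppose that $H$ is verbally closed in a group $G$.
\begin{enumerate}
\item[\rm1)] If $G$ is finitely generated, then some homomorphism $G\to H$ is injective on $H$.
\item[\rm2)] If $H$ is incompressible (for instance, co-Hopfian), then $H$ is algebraically closed in $G$, and it is a retract when $G$ is finitely generated.
\item[\rm3)] The conclusion of \textup{2)} holds without incompressibility if every system of two equations $\{w_1(x_1,\dots)=h_1,\ w_2(x_1,\dots)=h_2\}$, with $w_i$ in a free group and $h_i\in H$, that is solvable in $G$ is solvable in $H$.
\end{enumerate}
\end{MainTheorem}

\noindent
Conditions like the one in 3) were studied for solvable groups in \cite{RT20}. The Main Theorem rests on the following fact, which needs no incompressibility.

\begin{TestTheorem}
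Let $H=\langle h_1,\dots,h_m\rangle$ be a linear group with no nontrivial finite or abelian normal subgroups, and fix a semisimple embedding. There is a word $L\in F_m$ such that every solution in $H$ of
$$
L(x_1,\dots,x_m)=L(h_1,\dots,h_m)
$$
has the form $x_i=\theta h_i\theta^{-1}$ \textup($i=1,\dots,m$\textup) for some $\theta\in\Aut S$.

Moreover, if $H_0$ is a normal subgroup of $H$ whose Zariski closure contains $S$, then $L(h_1,\dots,h_m)$ can be made a regular semisimple element of $S$ lying in $H_0$.
\end{TestTheorem}

Words of this kind were constructed for free groups by Ivanov \cite{Iva98} and Lee \cite{Lee02}, and for acylindrically hyperbolic groups by Bogopolski \cite{Bog22}. Here are some applications in which the groups need not be co-Hopfian.

\begin{Corollary}
The following groups are strongly verbally closed:
\begin{enumerate}
\item[\rm a)] $\SL_n(R)$ for $n\ge3$ and $R=\Z[t_1,\dots,t_k]$ or $\mathbb F_q[t_1,\dots,t_k]$, $k\ge1$, whenever its centre is trivial;
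\item[\rm b)] finite direct products of finitely generated groups that are incompressible over a common field;
\item[\rm c)] all finitely generated centreless subgroups of finite direct products of free groups.
\end{enumerate}
\end{Corollary}

\noindent
Assertion b) is a case of Mazhuga's question on direct products, recorded in \cite{DK24}.

Section 2 examines the hypotheses, and Section 3 contains the proofs. The main step is Lemma~\ref{height}. It produces one word whose eigenvalues are large at \emph{every} suitable representation of large height. The argument is Diophantine: as in Runge's method, only finitely many places matter, and so the product formula limits cancellation. We borrow the avalanche principle of Goldstein and Schlag \cite{GS01} and the volume of a valuation of linear growth \cite{BKMS15}, \cite{BJ22}. Heights of tuples of matrices were studied by Breuillard \cite{Bre11}, and ultraproducts of product formulas appear in \cite{BDHS24}. We prove the versions of these ideas that we need.

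We write $F_m$ for the free group with basis $x_1,\dots,x_m$, and $|w|$ for the length of a word. The subgroup generated by the $q$th powers in a group $F$ is $F^q$. The characteristic polynomial of a matrix $g$ is $\chi(g)$. Closure, density and connectedness refer to the Zariski topology.

\section{Examples}

We go through the hypotheses in turn.

\smallskip\noindent{\bf There are no finite or abelian normal subgroups.}
This cannot be dropped. The quaternion group is linear and co-Hopfian, but it is not strongly verbally closed \cite{KM18}. Neither are the Klein bottle group \cite{K21}, the nonabelian braid groups, and $\SL_n(\Z)$ for even $n$ \cite{DK24}.

\smallskip\noindent{\bf The group $H$ is linear.}
Without linearity even 1) fails. There is a nontrivial finitely generated group on which every nontrivial word takes every value \cite{MO98}. Let $H$ be a simple quotient of it. Then $H$ is infinite, nonabelian, and verbally closed in every overgroup. Since $H$ has only countably many finitely generated subgroups, some finitely generated group $P$ does not embed in $H$. Embed $H\times P$ in a finitely generated simple group $G$. Every homomorphism $G\to H$ is trivial.

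\smallskip\noindent{\bf The solutions lie in a finitely generated group.}
The Test-Word Theorem is false for solutions in $S$. For $m\ge3$, every nonempty fibre of a word map $S^m\to S$ has dimension at least $2\dim S$, whereas the orbits of $\Aut S$ have dimension at most $\dim S$. This is why the proof uses arithmetic.

\smallskip\noindent{\bf The group $H$ is incompressible in assertion 2).}
We have neither removed this hypothesis nor shown that it is necessary. A particular embedding can violate it: a nonabelian finitely generated free subgroup of $\SL_2(\mathbb C)$ may be conjugate to a proper subgroup of itself \cite{CD06}. Such free groups are nevertheless incompressible, because they also embed as Fuchsian lattices.

\section{Proof of the Main Theorem}

First we construct a semisimple embedding. The group $H$ has no nontrivial solvable normal subgroups, so it embeds in the quotient of its closure by the solvable radical. Take a faithful representation of this quotient and pass to the sum of its composition factors. The kernel on $H$ is unipotent and normal, hence trivial. In any semisimple embedding, the centraliser of $S$ in the closure of $H$ is finite and normal. It therefore meets $H$ trivially, and $H\le\Aut S$.

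\medskip\noindent{\bf Long products over a valued field.}
Over a field with an ultrametric absolute value, let $\|g\|$ be the largest absolute value of an entry of a matrix $g$. Let $\Lambda^2g$ be the matrix of its $2\times2$ minors.

\begin{Lemma}\label{core}
For positive integers $\kappa,\mu,\Delta$ and positive reals $C,\delta$, there is a multiple $n$ of $\kappa$ with the following property.

Let $E$ be an algebraically closed field with an ultrametric absolute value, and let $k$ be a subfield. Let $\mathbf G$ be the closure of an absolutely irreducible subgroup of $\SL_D(k)$, $D\ge2$, and assume that $\mathbf G$ is connected. Let $c_1,\dots,c_n\in\mathbf G(E)$, let $x\in E^\mu$, and let $a_1,\dots,a_n\in\SL_D(E)$ satisfy $a_{j+\kappa}=a_j$. Suppose that:
\begin{enumerate}
\item[\rm a)] the absolute value is trivial on the field $k(c)$ generated over $k$ by the entries of all $c_j$, and $\trdeg k(c)/k\ge n\dim\mathbf G-\Delta$;
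\item[\rm b)] $|x_i|\le e^C$ for all $i$, and $|f(x)|\ge e^{-C\deg f}$ for each polynomial $f$ over $k(c)$ with $f(x)\ne0$;
\item[\rm c)] the entries of the $a_j$ are $k$-linear combinations of the $x_i$, and $\|\Lambda^2a_j\|\le e^{-\delta}\|a_j\|^2$ for at least one $j$.
\end{enumerate}
Then $w=a_1c_1a_2c_2\cdots a_nc_n$ has an eigenvalue of absolute value greater than $1$.
\end{Lemma}

\begin{proof}
Put $\epsilon=\delta/3$, take an integer $\nu_0>2^{\mu+4}\kappa C/\epsilon$, and put $\nu=(\Delta+\mu+1)(\nu_0+1)$. Choose positive integers $l_1,\dots,l_\nu$ with
$$
l_{i+1}\ge8\kappa C(l_1+\dots+l_i)/\epsilon,
\qquad\text{and put}\qquad n=2\kappa l_1\cdots l_\nu.
$$
Matrices of determinant one have norm at least $1$. Applying this to $a_j$ and $\Lambda^2a_j$, we get
$$
\sigma:=\log\|a_1\|+\dots+\log\|a_\kappa\|\ge\delta/2>\epsilon.
$$
Assume that the conclusion fails. Then the positive powers of $w$ are bounded, by the Cayley--Hamilton theorem.

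\smallskip\emph{Step 1: there is cancellation at every scale.}
Read the indices $j$ modulo $n$. We claim that for each $i$ there is a set $W_i$ of $2\kappa l_i$ consecutive indices such that the ordered product $p_i=\prod_{j\in W_i}a_jc_j$ satisfies
\begin{equation}\label{cancel}
\|p_i\|<e^{(2\sigma-\epsilon)l_i}.
\end{equation}
Put $l=l_i$ and cut $www\cdots$ into blocks $b_1,b_2,\dots$, each consisting of $\kappa l$ pairs $a_jc_j$. Then $\|b_j\|\le e^{\sigma l}$ and $\|\Lambda^2b_j\|\le e^{(2\sigma-\delta)l}$. Suppose that $\|b_jb_{j+1}\|\ge e^{(2\sigma-\epsilon)l}$ for all $j$. The identity
$$
(XY)_{ab}(YZ)_{cd}-(XYZ)_{ad}Y_{cb}=\sum_{p,q}X_{ap}Z_{qd}\,(Y_{pb}Y_{cq}-Y_{pq}Y_{cb})
$$
shows that
\begin{equation}\label{aval}
\|XY\|\,\|YZ\|\le\max\bigl(\|XYZ\|\,\|Y\|,\ \|X\|\,\|Z\|\,\|\Lambda^2Y\|\bigr).
\end{equation}
Put $g_j=b_1\cdots b_j$. We prove by induction that $\|g_{j+1}\|\ge e^{(\sigma-\epsilon)l}\|g_j\|$. For $j=0$, use $\|b_1\|\ge\|b_1b_2\|/\|b_2\|$. For $j\ge1$, apply \eqref{aval} to $g_{j-1},b_j,b_{j+1}$. The left side is at least $\|g_j\|e^{(2\sigma-\epsilon)l}$. By induction the second term on the right is at most $\|g_j\|e^{(2\sigma+\epsilon-\delta)l}$, which is smaller. So the first term bounds the left side, and the induction step follows. The powers of $w$ are thus unbounded, and this contradiction proves the claim.

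\smallskip\emph{Step 2: a chain of absolute values.}
Put $J_i=W_1\cup\dots\cup W_i$ and $k_i=k(c_j:j\in J_i)$. By a), the integers $|J_i|\dim\mathbf G-\trdeg k_i/k$ form a nondecreasing sequence in $[0,\Delta]$. The integers $\trdeg k_i(x)/k_i$ form a nonincreasing sequence in $[0,\mu]$. Hence both are constant on some $\nu_0+1$ consecutive values of $i$. From now on $i$ ranges over these values. Let $k'$ be the largest of the corresponding fields $k_i$, and put $B=k'[x]$.

The first constancy says that the new matrices $c_j$ generating $k'$ over $k_i$ are independent generic points of $\mathbf G$. So $k'$ is the function field of a geometrically integral variety over $k_i$, and tensoring with $k'$ over $k_i$ takes domains to domains. By the second constancy, the surjection
$$
k_i[x]\otimes_{k_i}k'\to B
$$
is between finitely generated domains over $k'$ of equal dimension. It is therefore an isomorphism.

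Choose a basis $(\xi_\alpha)$ of $k'$ over $k_i$. For $f=\sum f_\alpha\xi_\alpha$ with $f_\alpha\in k_i[x]$, put $|f|_i=\max|f_\alpha|$. This ultrametric norm on $B$ does not depend on the basis. It is multiplicative, because its associated graded ring is $\operatorname{gr}(k_i[x])\otimes_{k_i}k'$, which is a domain. It equals $|\cdot|$ on $k_i[x]$ and is trivial on $k'$. The ultrametric inequality gives $|f|_i\ge|f|_{i+1}\ge|f|$.

Let $B_N$ be the $k'$-span of the monomials in $x$ of degree at most $N$. By b),
\begin{equation}\label{linear}
e^{-CN}\le|f|_i\le e^{CN}\qquad\text{for }0\ne f\in B_N.
\end{equation}

\smallskip\emph{Step 3: consecutive absolute values are far apart.}
Put $l=l_{i+1}$ and write $p_{i+1}=g_0c_{j_1}g_1\cdots c_{j_t}g_t$, where $j_1,\dots,j_t$ are the indices in $W_{i+1}\setminus J_i$. The matrices $g_s$ have entries in $k_i[x]$. By Burnside's theorem, the $D^2$ coordinates are linearly independent functions on $\mathbf G$. Hence the products of one entry from each of $c_{j_1},\dots,c_{j_t}$ are linearly independent over $k_i$. Their coefficients in the entries of $p_{i+1}$ are all the products of one entry from each $g_s$. Thus some entry $f$ of $p_{i+1}$ has $|f|_i=\prod_s\|g_s\|$.

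A factor $g_s$ involving no $c_j$ is a single $a_j$ or the identity. The remaining factors have norm at least $1$, and together they involve at most $2|J_i|$ of the $a_j$, each of norm at most $e^C$. Consequently
$$
|f|_i\ge e^{2\sigma l-2C|J_i|}\ge e^{(2\sigma-\epsilon/2)l}.
$$
On the other hand, $|f|_{i+1}=|f|$. So \eqref{cancel} gives
\begin{equation}\label{gap}
0\ne f\in B_{2\kappa l},\qquad |f|_{i+1}\le e^{-\epsilon l/2}|f|_i.
\end{equation}

\smallskip\emph{Step 4: volumes.}
Let $N$ be a multiple of $2n$. Define $V_i$ as the minimum of $\sum_s\log|f_s|_i$ over the bases $(f_s)$ of $B_N$. The balls of $|\cdot|_i$ centred at zero are $k'$-subspaces, and the minimum is attained on every basis adapted to this flag. Such a basis can be chosen to contain a basis of any given subspace. Take the subspace $f^{N/(4\kappa l)}B_{N/2}$, with $f$ as in \eqref{gap}. By multiplicativity, $|\cdot|_{i+1}\le e^{-\epsilon N/(8\kappa)}|\cdot|_i$ on it. Therefore
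$$
V_{i+1}\le V_i-\frac{\epsilon N}{8\kappa}\dim B_{N/2}.
$$
By \eqref{linear}, $|V_i|\le CN\dim B_N$. Summing the $\nu_0$ inequalities, we obtain
$$
\nu_0\le\frac{16\kappa C}{\epsilon}\cdot\frac{\dim B_N}{\dim B_{N/2}}.
$$
For large $N$, $\dim B_N$ is a polynomial in $N$ of degree at most $\mu$. Letting $N\to\infty$ gives $\nu_0\le2^{\mu+4}\kappa C/\epsilon$, a contradiction.
\end{proof}

\medskip\noindent{\bf Heights.}
Let $A=R[1/s]$, where $R$ is $\Z[T]$ or $\mathbb F_p[T]$ for a finite set $T$ of variables, and $0\ne s\in R$. In characteristic zero, assume that $s$ has no zeros on the unit torus $\mathbb T\subset\mathbb C^T$. Let $Q$ be the fraction field of $A$, and $\bar A$ the integral closure of $A$ in $\bar Q$.

We use finitely many \emph{places}. The \emph{geometric} places are the absolute values on $Q$ given by $\log|a|=\deg a$ and by $\log|a|=-\deg q\cdot\operatorname{ord}_qa$, where $q$ runs over the nonconstant prime divisors of $s$. In characteristic zero there are also \emph{arithmetic} places: the absolute values $\log|a|=-\log p\cdot\operatorname{ord}_pa$ for the prime numbers $p\mid s$, and a symbol $\infty$.

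Let $\alpha\in\bar A$. For $v\ne\infty$, let $\ell_v(\alpha)$ be the maximum of $\log|\alpha|$ over the extensions of $v$ to $\bar Q$. Let $\ell_\infty(\alpha)$ be the supremum of $\log|\iota(\alpha)|$ over the homomorphisms $\iota\colon\bar A\to\mathbb C$ sending $T$ to a point of $\mathbb T$. At every place,
$$
\ell_v(\alpha\beta)\le\ell_v(\alpha)+\ell_v(\beta),\quad
\ell_v(\alpha^N)=N\ell_v(\alpha),\quad
\ell_v(\alpha+\beta)\le\max(\ell_v(\alpha),\ell_v(\beta))+\log2.
$$
The usual bounds for the roots $\alpha$ of $X^d+\sigma_1X^{d-1}+\dots+\sigma_d\in A[X]$ give
\begin{equation}\label{roots}
\max_\alpha\ell_v(\alpha)=\max_i\ell_v(\sigma_i)/i+O_d(1).
\end{equation}
The \emph{height} $\hgt\alpha$ is the maximum of $0$ and all $\ell_v(\alpha)$. Taking only the geometric places defines $\gamma(\alpha)$. For $g\in\GL_d(A)$, let $\hgt g$ and $\gamma(g)$ be the maxima of these quantities over the eigenvalues.

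\begin{Lemma}\label{places}
Only finitely many elements of $A$ have height below a given bound. For nonzero $a\in A$ we have $\sum_{v\ \mathrm{geom}}\ell_v(a)\ge0$. In characteristic zero there is a constant $c$ such that, for nonzero $a,b\in A$,
$$
\sum_{v\ \mathrm{arith}}\ell_v(a)\ge-c\gamma(a),\qquad
|\ell_\infty(ab)-\ell_\infty(a)-\ell_\infty(b)|\le c(\gamma(a)+\gamma(b)).
$$
\end{Lemma}

\begin{proof}
The geometric sum is the degree of the polynomial $a\prod_qq^{-\operatorname{ord}_qa}$, so it is nonnegative. Let $s_1$ be the product of the nonconstant prime divisors of $s$. Write $a=\rho f/s_1^j$, where $\rho=\prod_{p\mid s}p^{\operatorname{ord}_pa}$ (or $\rho=1$ in positive characteristic), $f\in R$, and $j\ge0$ is minimal. Both $j$ and $\deg f$ are $O(\gamma(a))$. In characteristic zero, a bound on $\hgt a$ also bounds the denominator of $\rho$ and the values of $\rho f$ on $\mathbb T$, hence its coefficients. This proves finiteness.

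Let $m(a)$ be the mean of $\log|a|$ over $\mathbb T$, so that $m(ab)=m(a)+m(b)$. Mahler's inequalities \cite{Mah62} give $0\le m(f)\le\ell_\infty(f)\le m(f)+|T|\deg f$. Since $\log|s_1|$ is bounded on $\mathbb T$, we get $\ell_\infty(a)=m(a)+O(\gamma(a))$. Also $m(a)+\sum_{p\mid s}\ell_p(a)=m(f)-jm(s_1)$. The two remaining inequalities follow.
\end{proof}

\medskip\noindent{\bf Admissible representations.}
Fix $A$ and $d$.

\begin{Lemma}\label{conn}
There is $M\ge1$ such that every group generated by block matrices of the form $\operatorname{diag}(g_1^M,\dots,g_l^M)$, with $g_i\in\GL_d(A)$, has connected closure. The same holds over an ultrapower of $A$.
\end{Lemma}

\begin{proof}
Choose homomorphisms from $A$ to finite fields: one in positive characteristic, and two with different residue characteristics in characteristic zero. Extend them to $\bar A$, and let $\Theta$ be the group of units that they send to $1$. This group is torsion-free. Indeed, if $\zeta\in\Theta$ has prime order $l$, then $1+\zeta+\dots+\zeta^{l-1}=0$, so $l$ equals each residue characteristic, which is impossible in both cases.

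The images of the eigenvalues of $g\in\GL_d(A)$ have degree at most $d$ over the chosen finite fields. So for a suitable $M$, all eigenvalues of all $g^M$ lie in $\Theta$. In characteristic $p$, we also take $M$ divisible by $p^d$, so that $g^M$ is diagonalisable. A matrix whose eigenvalues generate a torsion-free group, and which is diagonalisable if the characteristic is positive, generates a group with connected closure. These conditions pass to ultrapowers. Finally, connected subgroups generate a group with connected closure.
\end{proof}

Let $F$ be free with a finite basis $Y$. Call $\phi\colon F\to\GL_d(A)$ \emph{admissible} if
\begin{itemize}
\item $\phi(y)$ is an $M$th power in $\GL_d(A)$ for every $y\in Y$, and
\item $F$ acts with determinant $1$ on every composition factor of $\Lambda^r\bar Q^d$, for $1\le r\le d$.
\end{itemize}

Donkin \cite{Don92} proved that the ring of conjugation invariants of several generic $d\times d$ matrices over $\Z$ is generated by the coefficients of the characteristic polynomials of their products. This ring is finitely generated \cite{Ses77}. Hence there is a finite nonempty $U\subset F$ such that, for each $z\in F$,
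\begin{equation}\label{donkin}
\parbox{0.8\textwidth}{\sl the coefficients of $\chi(\phi(z))$ are integer polynomials, independent of $\phi$, in the coefficients of the $\chi(\phi(u))$, $u\in U$.}
\end{equation}
Put $\hgt\phi=\max_{u\in U}\hgt\phi(u)$ and $\gamma(\phi)=\max_{u\in U}\gamma(\phi(u))$. By \eqref{roots} and \eqref{donkin}, there are constants $C_z$ with
\begin{equation}\label{Cz}
\hgt\phi(z)\le C_z(\hgt\phi+1)\qquad\text{for all }\phi.
\end{equation}

The next lemma supplies words that are nearly generic for all admissible representations at once. We regard $\phi$ as a point of $X=\GL_d(\bar Q)^Y$.

\begin{Lemma}\label{generic}
For $j=1,\dots,n$, let $\mathcal P_j$ be a finite set of integer polynomials in the coordinates of $\phi$ and the entries of $j$ further $d\times d$ matrices. There are $c_1,\dots,c_n\in F$ such that, for every admissible $\phi$, the following holds for all but at most $|Y|d^2$ indices $j$. If $P\in\mathcal P_j$ and
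$$
P\bigl(\phi;\phi(c_1),\dots,\phi(c_{j-1}),\phi(z)\bigr)=0
$$
for $z=c_j$, then the same is true for all $z\in F$.
\end{Lemma}

\begin{proof}
We construct the $c_j$ together with finite families $\mathcal Z_j$ of irreducible closed subsets of $X$, starting from $\mathcal Z_0=\{X\}$. At step $j$, abbreviate the displayed value to $P(\phi,z)$.

For each $Z\in\mathcal Z_{j-1}$ and $P\in\mathcal P_j$, choose, if possible, an admissible $\phi_{Z,P}\in Z$ for which $P(\phi_{Z,P},z)$ is not zero for all $z$. By Lemma~\ref{conn}, the image of $F$ in the direct sum of the chosen representations has irreducible closure. So one element $z=c_j$ makes all these values nonzero. Form $\mathcal Z_j$ by adding to $\mathcal Z_{j-1}$ the irreducible components of all sets $\{\phi\in Z:P(\phi,c_j)=0\}$.

Suppose that the assertion fails at $j$ for an admissible $\phi\in Z\in\mathcal Z_{j-1}$ and some $P$. Then $\phi_{Z,P}$ was chosen, so $P(\cdot,c_j)$ vanishes at $\phi$ but not on all of $Z$. Thus $\phi$ lies in a member of $\mathcal Z_j$ of smaller dimension than $Z$. This can happen at most $\dim X$ times.
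\end{proof}

\medskip\noindent{\bf One word controls the height.}

\begin{Lemma}\label{height}
There is a constant $B>0$ with the following property. For every $z\in F$ and $q\ge1$, there are $w\in zF^q$ and $N\ge1$ such that $|w|\le BN$ and
$$
\hgt\phi(w)\ge N\left(\frac{\hgt\phi}B-B\right)\qquad\text{for all admissible }\phi.
$$
\end{Lemma}

\begin{proof}
Let $\omega$ be the number of places, $\kappa=|U|$ and $\eta=(d!)^\kappa$. Take $n$ from Lemma~\ref{core} for this $\kappa$ and
$$
\mu=4^d\kappa,\qquad\Delta=(|Y|d^2+1)d^2,\qquad C=d\eta\omega,\qquad\delta=1/d.
$$
Let $u_1,\dots,u_n$ list $U$ periodically. Suppose that, for every positive integer $t$, the assertion with $B=t$ fails for some $z_t$ and $q_t$. We shall contradict Lemma~\ref{core}.

\smallskip\emph{Step 1: the words.}
For each $j$, enumerate all integer polynomials in the variables of $\mathcal P_j$. Apply Lemma~\ref{generic} to the first $t$ of them, obtaining $c_{1,t},\dots,c_{n,t}$. Then alter $c_{n,t}$ so that $c_{1,t}\cdots c_{n,t}=z_t$.

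Choose a multiple $N_t$ of $q_t$ that exceeds $t$, exceeds $\sum_j|c_{j,t}|$, and exceeds $tC_z$ whenever $z$ is a word of length at most $t$ in $Y$ and the $c_{j,t}$. Put
$$
w_t=u_1^{N_t}c_{1,t}\,u_2^{N_t}c_{2,t}\cdots u_n^{N_t}c_{n,t}\in z_tF^{q_t}.
$$
For large $t$ we have $|w_t|\le tN_t$. So the inequality of the lemma fails for some admissible $\phi_t$, whence
\begin{equation}\label{fail}
\hgt\phi_t>t^2,\qquad\hgt\phi_t(w_t)<N_t\hgt\phi_t/t.
\end{equation}

Fix a nonprincipal ultrafilter. Limits and the symbols $O$ and $o$ refer to it. Let $\Omega$ be the ultrapower of $\bar Q$, and let $\phi=(\phi_t)\colon F\to\GL_d(\Omega)$. Define matrices over $\Omega$ by
$$
c_j=(\phi_t(c_{j,t})),\qquad a_j=(\phi_t(u_j)^{N_t}),\qquad w=a_1c_1\cdots a_nc_n.
$$
For $\lambda=(\lambda_t)\in\Omega$, write $\lambda^N=(\lambda_t^{N_t})$. The element $\binom Ni$ is defined similarly.

\smallskip\emph{Step 2: the absolute value.}
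If $\lim\gamma(\phi_t)/\hgt\phi_t>0$, let $\mathcal V$ be the set of geometric places and put $\tau_t=N_t\gamma(\phi_t)$. Otherwise let $\mathcal V$ be the set of arithmetic places and put $\tau_t=N_t\hgt\phi_t$. In both cases $N_t\hgt\phi_t=O(\tau_t)$. Also, there are $v_0\in\mathcal V$ and $j_0$ such that, for almost all $t$, the largest value of $\ell_{v_0}$ on the eigenvalues of $\phi_t(u_{j_0})$ is $\tau_t/N_t$.

Let $Q_t$ be generated over $Q$ by the eigenvalues of all $\phi_t(u)$, $u\in U$. Its degree is at most $\eta$. Call $\alpha=(\alpha_t)$ \emph{moderate} if $\alpha_t\in\bar A\cap Q_t$ and $\hgt\alpha_t=O(\tau_t)$; in the arithmetic case require in addition that $\gamma(\alpha_t)=o(\tau_t)$. Call a moderate element \emph{small} if $\hgt\alpha_t=o(\tau_t)$. Each of these two classes is a ring. Let $\mathcal O$ be the ring of moderate elements with $\alpha_t\in A$.

By Lemma~\ref{places}, the formulas
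$$
|\alpha|_v=\exp\lim\ell_v(\alpha_t)/\tau_t\qquad(v\in\mathcal V)
$$
define ultrametric absolute values on $\mathcal O$, and $\prod_{v\in\mathcal V}|\alpha|_v\ge1$ for $\alpha\ne0$. Extend them to the algebraic closure $E\subset\Omega$ of the fraction field of $\mathcal O$. Put $|\cdot|=|\cdot|_{v_0}$.

Let $\alpha\ne0$ be moderate, and let $\beta\ge0$ be an upper bound for the numbers $\lim\ell_v(\alpha_t)/\tau_t$, $v\in\mathcal V$. Since $A$ is integrally closed, the minimal polynomials of the $\alpha_t$ have coefficients in $A$. By \eqref{roots}, they give a monic polynomial over $\mathcal O$ of degree at most $\eta$, all of whose roots satisfy $|\cdot|_v\le e^\beta$ for $v\in\mathcal V$. One root is $\alpha$, so $\alpha\in E$. The product inequality for the constant term gives
\begin{equation}\label{liouville}
e^{-\eta\omega\beta}\le|\alpha|\le e^\beta.
\end{equation}
In particular, $|\cdot|$ is trivial on the fraction field $E_0$ of the ring of small elements.

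By \eqref{Cz} and the choice of $N_t$, the coefficients of $\chi(g)$ are small for every $g$ in the group generated by $\phi(F)$ and the $c_j$. By \eqref{fail}, so are the coefficients of $\chi(w)$. Hence
\begin{equation}\label{bounded}
\text{\sl all eigenvalues of $w$ have absolute value at most $1$.}
\end{equation}
Let $k$ be the field generated by the eigenvalues of the $\phi(u)$, $u\in U$. These are small, so $k\subseteq E_0$. By \eqref{donkin}, $k$ contains the coefficients of $\chi(g)$ for all $g\in\phi(F)$.

\smallskip\emph{Step 3: the irreducible representation.}
The coefficients of $\chi(a_{j_0})$ lie in $\mathcal O$. By \eqref{roots}, the largest absolute value of an eigenvalue of $a_{j_0}$ is $e$. Order the eigenvalues by decreasing absolute value. Their product is $1$, so for some $r<d$ the ratio of the $r$th to the $(r+1)$st has absolute value at least $e^{1/d}$. Therefore $\Lambda^r\phi(u_{j_0})$ has a simple eigenvalue $\lambda_0$ such that
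\begin{equation}\label{top}
|\lambda_0^N|>1,\qquad|\lambda^N|\le e^{-1/d}|\lambda_0^N|\quad\text{for its other eigenvalues }\lambda.
\end{equation}

Take composition series of the $\Lambda^r\phi_t$. Their ultraproduct is a composition series of $\Lambda^r\phi$, since irreducibility under finitely many matrices is a first-order condition. The matrices $\phi(z)$, $a_j$ and $c_j$ preserve this series and act with determinant $1$ on its factors. Let $V$ be the factor in which $\lambda_0$ occurs. By \eqref{top}, $D=\dim V\ge2$. Write $g^V$ for the action of $g$ on $V$.

Let $\Pi$ be the spectral projection of $\Lambda^r\phi(u_{j_0})$ for $\lambda_0$. It is a polynomial in that matrix with coefficients in $k$. It acts as zero on the other factors and as a rank-one operator $\xi\otimes\xi^*$ on $V$. So for $g$ preserving the series,
$$
\psi(g):=\tr(\Pi\,\Lambda^rg)=\xi^*(g^V\xi).
$$
This is a $k$-linear combination of coefficients of the polynomials $\chi(\phi(u_{j_0})^ig)$.

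By irreducibility, there are $b_i,b_i'\in\phi(F)$ such that the $b_i\xi$ form a basis of $V$ and the $\xi^*b_i'$ form a basis of $V^*$. In the basis $(b_i\xi)$,
\begin{equation}\label{matrix}
g^V=\bigl(\psi(b_i'b_l)\bigr)_{i,l}^{-1}\,\bigl(\psi(b_i'gb_l)\bigr)_{i,l}.
\end{equation}
Hence $\phi(F)^V\le\SL_D(k)$, and the entries of the $c_j^V$ lie in $E_0$. Let $\mathbf G$ be the closure of $\phi(F)^V$. It is the image of the closure $\mathbf H$ of $\phi(F)$, which is connected by Lemma~\ref{conn}.

\smallskip\emph{Step 4: condition \textup{a)} of Lemma~\ref{core}.}
First, $c_j\in\mathbf H$. To see this, consider the functionals of evaluation at $\phi_t(z)$, $|z|\le l$, on the space of polynomials of a given bounded degree. As soon as their span stops growing with $l$, it is invariant under $F$. So it stabilises within a number of steps independent of $t$. Thus a polynomial $(f_t)$ over $\Omega$ that vanishes on $\phi(F)$ has $f_t(\phi_t(F))=0$ for almost all $t$, and it vanishes at $c_j$.

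Let $k_\phi$ be the field generated by the entries of the $\phi(y)$, $y\in Y$. By Lemma~\ref{generic}, apart from at most $|Y|d^2+1$ indices $j$ (including $n$), every polynomial over $k_\phi(c_1,\dots,c_{j-1})$ that vanishes at $c_j$ vanishes on $\mathbf H$. For such $j$, the point $c_j$ has transcendence degree $\dim\mathbf H$ over this field. It is therefore a generic point of $\mathbf H$ over the algebraic closure of this field.

That algebraic closure contains $k$, and the map \eqref{matrix} is polynomial over $k$. So $c_j^V$ is generic in $\mathbf G$ over $k(c_1^V,\dots,c_{j-1}^V)$. Adding transcendence degrees and using $\dim\mathbf G\le d^2$, we obtain a).

\smallskip\emph{Step 5: conditions \textup{b)} and \textup{c)}.}
Let $x$ list the elements $\binom Ni\lambda^N$, where $0\le i<2^d$ and $\lambda$ is an eigenvalue of some $\Lambda^r\phi(u)$, $u\in U$. Pad it with zeros to length $\mu$. These elements are moderate, with $\beta=d$.

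Multiplying a polynomial $f$ over $E_0$ by an element of absolute value $1$, we may assume that its coefficients are small. Then $f(x)$ is moderate, with $\beta=d\deg f$. So \eqref{liouville} gives b).

Let $\Pi_\lambda$ be the spectral projections of $g=\Lambda^r\phi(u_j)$. They are polynomials in $g$ over $k$, and
$$
\Lambda^ra_j=\sum_\lambda\sum_{i<2^d}\binom Ni\lambda^N\cdot\lambda^{-i}(g-\lambda)^i\,\Pi_\lambda.
$$
So the entries of $a_j^V$ are $k$-linear combinations of the coordinates of $x$. For $j=j_0$, the same formula and \eqref{top} show that $a_{j_0}^V$ is the sum of the rank-one matrix $\lambda_0^N\Pi^V$, of norm $|\lambda_0^N|$, and a matrix of norm at most $e^{-1/d}|\lambda_0^N|$. Hence $\|\Lambda^2a_{j_0}^V\|\le e^{-1/d}\|a_{j_0}^V\|^2$, which gives c).

By Lemma~\ref{core}, $w^V$ has an eigenvalue of absolute value greater than $1$. It is a product of $r$ eigenvalues of $w$, contrary to \eqref{bounded}.
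\end{proof}

\medskip\noindent{\bf Proof of the Test-Word Theorem.}
We may assume that $H\ne1$. Let $H\le\GL_{d_0}(K)$ be the semisimple embedding, and let $\pi\colon F_m\to H$ send $x_i$ to $h_i$. If no subgroup $H_0$ is prescribed, take $H_0=H$.

The entries of the elements of $H$ generate a finite extension of a rational function field $Q$ over the prime field. Restriction of scalars to $Q$ gives a representation $\Res\colon H\to\GL_d(A)$ with $A=R[1/s]$. In characteristic zero, rescale the variables by positive integers so that one monomial of $s$ dominates the sum of the others on $\mathbb T$. Then $s$ has no zeros there. Over $K$, the original representation is a quotient of $\Res$. In particular, $\chi(h)$ divides $\chi(\Res h)$, and connectedness of a closure in $\Res$ implies its connectedness in the original representation. Let $M$ be given by Lemma~\ref{conn}.

\smallskip\emph{Step 1: the choice of $Y$.}
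Let $P$ be generated by the $M$th powers of the elements of $\pi^{-1}(H_0)$, and put
$$
Z=\{z^M:z\in[P,P]\}.
$$
This set is invariant under conjugation in $F_m$.

Let $\phi\colon F_m\to H$ be any homomorphism. On a composition factor of $\Lambda^r\Res\phi|_P$, the image of $P$ has connected closure acting irreducibly. That closure is thus reductive. The closure of the image of $\langle Z\rangle$ is a connected normal subgroup of its derived group, hence semisimple. It follows that $\langle Z\rangle$ acts with determinant $1$ on all of its own composition factors in $\Lambda^r\bar Q^d$.

A subspace $\operatorname{im}X=\ker X'$ of $\Lambda^r\bar Q^d$ is invariant under $z$ exactly when $X'\cdot\Lambda^r\Res\phi(z)\cdot X=0$. These are polynomial equations in $X$, $X'$ and the matrices $\Res\phi(x_i)^{\pm1}$. By Hilbert's basis theorem, some finite $Y_1\subset Z$ has the same invariant subspaces as $Z$, for all $\phi$ and $r$ simultaneously.

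The $M$th powers are dense in $S$, and $S=[S,S]$. Together with Lemma~\ref{conn}, this shows that $\pi(P)$, $\pi([P,P])$ and $\langle\pi(Z)\rangle$ all have closure $S$. Every finite subset of $\pi(Z)$ generates a group with connected closure. Taking one for which the dimension is maximal, we find a finite $Y_0\subset Z$ with $\langle\pi(Y_0)\rangle$ dense in $S$. Put
$$
Y=Y_1\cup Y_0\cup\bigcup_{i=1}^mx_iY_0x_i^{-1}\subset Z.
$$
Let $F$ be the free group on $Y$. Through the natural map $F\to F_m$, each $\phi\colon F_m\to H$ is also a representation of $F$, and $\Res\phi$ is admissible.

\smallskip\emph{Step 2: the choice of $L$.}
Let $B$ be the constant of Lemma~\ref{height}. Submultiplicativity of matrix norms gives a constant $C_\pi$ with $\hgt\Res\pi(w)\le C_\pi|w|$ for all $w\in F$. Let $\Phi$ be the set of homomorphisms $\phi\colon F_m\to H$ with
$$
\hgt\Res\phi\le B^2(1+C_\pi).
$$

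Call the function $z\mapsto\chi(\phi(z))$ on $F$ the \emph{character} of $\phi$. The members of $\Phi$ have only finitely many characters. Indeed, Lemma~\ref{places}, \eqref{roots} and \eqref{donkin} leave finitely many functions $z\mapsto\chi(\Res\phi(z))$. Each $\chi(\phi(z))$ divides $\chi(\Res\phi(z))$, and by \eqref{donkin} for dimension $d_0$ a character is determined by its values on a fixed finite set. Let $\phi_1,\dots,\phi_l\in\Phi$ represent those of these characters that differ from the character of $\pi$.

Choose a polynomial $f$ that is not identically zero on $S$ but vanishes at all its elements that are not regular semisimple. By Lemma~\ref{conn}, the image of $F$ under $\pi\oplus\phi_1\oplus\dots\oplus\phi_l$ has irreducible closure. So some $z\in F$ satisfies all the nonempty open conditions
\begin{equation}\label{sep}
f(\pi(z))\ne0,\qquad\chi(\phi_i(z))\ne\chi(\pi(z))\quad(i=1,\dots,l).
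\end{equation}
The entries of $H$ and the coefficients of $f$ lie in a finitely generated domain. Map it to a finite field $\mathbb F$ so that the inequalities \eqref{sep} survive, and put $q=|\GL_{d_0}(\mathbb F)|$. Then \eqref{sep} holds for every element of $zF^q$.

Take $w\in zF^q$ and $N$ from Lemma~\ref{height}, and let $L$ be the image of $w$ in $F_m$. The element $\pi(L)$ lies in $H_0$ and is regular semisimple in $S$.

\smallskip\emph{Step 3: the solutions.}
A solution is a homomorphism $\phi\colon F_m\to H$ with $\phi(L)=\pi(L)$. By Lemma~\ref{height},
$$
N\left(\frac{\hgt\Res\phi}B-B\right)\le\hgt\Res\pi(w)\le C_\pi BN,
$$
so $\phi\in\Phi$. Since \eqref{sep} holds for $w$, the character of $\phi$ is that of $\pi$.

By Clifford's theorem $S$ acts completely reducibly, and hence so does its dense subgroup $\pi(F)$. By the Brauer--Nesbitt theorem, the semisimplification of $\phi|_F$ is isomorphic to $\pi|_F$. Thus the closure of $\phi(F)$ has dimension at least $\dim S$. This closure is connected, so it lies in $S$ and equals $S$. Therefore $\phi|_F$ is completely reducible too, and it is conjugate to $\pi|_F$ by a matrix normalising $S$.

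Let $\theta\in\Aut S$ be induced by this matrix, so that $\phi=\theta\circ\pi$ on $F$. For $y\in Y_0$,
$$
\phi(x_i)\,\theta(\pi(y))\,\phi(x_i)^{-1}=\phi(x_iyx_i^{-1})=\theta\bigl(h_i\pi(y)h_i^{-1}\bigr).
$$
Since $\langle\pi(Y_0)\rangle$ is dense in $S$, this says that $\phi(x_i)=\theta h_i\theta^{-1}$ in $\Aut S$.\qed

\medskip\noindent{\bf End of the proof of the Main Theorem.}
We use the test word in the way that \cite{MR14} and \cite{KM18} use Lee words. Consider a finite system over $H$ that is solvable in $G$. Giving each coefficient its own variable, we bring it to the form
\begin{equation}\label{system}
w_i(x_1,\dots,x_n)=h_i\quad(i=1,\dots,m),\qquad w_i\in F_n,\quad h_i\in H.
\end{equation}
After adding equations $x=h$ in new variables, we may assume that the $h_i$ generate $H$. Let $L$ be given by the Test-Word Theorem; for 2), use an embedding that witnesses incompressibility. The equation
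\begin{equation}\label{single}
L(w_1,\dots,w_m)=L(h_1,\dots,h_m)
\end{equation}
is solvable in $G$, so it has a solution $\hat x$ in $H$. Then $w_i(\hat x)=\theta h_i\theta^{-1}$ for some $\theta\in\Aut S$. Thus $\alpha\colon h\mapsto\theta h\theta^{-1}$ is an injective endomorphism of $H$, and it fixes $g=L(h_1,\dots,h_m)$. If $\alpha$ is surjective, then $\alpha^{-1}(\hat x)$ solves \eqref{system}.

If $G$ is finitely generated, choose a finite generating set containing generators of $H$. By Hilbert's basis theorem, some finite set of its relations has the same solutions in $H$ as the set of all its relations. Let \eqref{system} consist of these relations and the equations prescribing the generators of $H$. Then $\hat x$ defines a homomorphism $G\to H$ whose restriction to $H$ is $\alpha$. This proves 1). If $\alpha$ is surjective, composing with $\alpha^{-1}$ gives a retraction. Incompressibility makes $\alpha$ surjective, so 2) follows.

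For 3), let $S_0$ be the maximal torus containing $g$. It is the identity component of the centraliser of $g$ in $S$. The centralisers of the nontrivial subtori of $S_0$ form a finite family of proper closed subgroups of $S$. Choose $g'=L'(h_1,\dots,h_m)\in H\cap S$ outside them. Then $\{g,g'\}$ has finite centraliser in $S$. It also has finite centraliser in $\Aut S$, because the centre and the outer automorphism group of $S$ are finite. Now solve \eqref{single} in $H$ together with $L'(w_1,\dots,w_m)=g'$. The resulting $\theta$ commutes with $g$ and $g'$, so it has finite order, and $\alpha$ is surjective.\qed

\medskip\noindent{\bf Proof of the Corollary.}
In the notation above, it suffices to show that some positive power of $\alpha$ is surjective. So we may assume that $\theta$ is inner.

a) Use the natural embedding, with $S=\SL_n$. By Suslin's theorem \cite{Sus77}, $H=\SL_n(R)$ is generated by elementary matrices. Hence it is finitely generated and perfect. It is dense in $S$ and centreless, so it has no nontrivial finite or abelian normal subgroups. Since $H$ is perfect, a matrix representing $\theta$ conjugates $H$ into $H$, and not merely modulo scalars. So it conjugates the $R$-span $M_n(R)$ of $H$ into itself. This $R$-linear map has determinant $1$ and is thus bijective. It therefore maps $H$ onto $H$.

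b) Use the direct sum of the given embeddings. An inner $\theta$ conjugates each factor into itself, and hence onto itself.

c) Let $H\le\Gamma_1\times\dots\times\Gamma_l$ with all $\Gamma_i$ free. Dropping and shrinking factors, we may assume that $H$ projects onto each $\Gamma_i$ and that $H_i=H\cap\Gamma_i\ne1$. Since $H$ is centreless, no $\Gamma_i$ is cyclic. Realise each $\Gamma_i$ as a lattice in $\mathrm{PSL}_2(\mathbb R)$. Then $H_0=\prod H_i$ is dense in $S=\mathrm{PGL}_2(\mathbb C)^l$, so the Test-Word Theorem applies. Choose $g=(g_i)\in H_0$ regular, so that all $g_i\ne1$.

Each component $\theta_i$ of $\theta$ conjugates $\Gamma_i$ into itself. It therefore preserves the limit circle and lies in $\mathrm{PGL}_2(\mathbb R)$. Comparing covolumes, we see that it normalises $\Gamma_i$. A Fuchsian lattice has finite index in its normaliser, so a positive power of $\theta_i$ lies in $\Gamma_i$. This power commutes with $g_i$ in a free group, so a further positive power lies in $\langle g_i\rangle\le H_i$. Hence a positive power of $\theta$ lies in $H$, and the corresponding power of $\alpha$ is surjective.\qed

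\begin{thebibliography}{BKMS15}

\bibitem[BDHS24]{BDHS24} I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz, Globally valued fields: foundations, preprint (2024).

\bibitem[Bog19]{Bog19} O. Bogopolski, On finite systems of equations in acylindrically hyperbolic groups, arXiv:1903.10906.

\bibitem[Bog22]{Bog22} O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal closedness, Groups Geom. Dyn. 16 (2022), 613--682.

\bibitem[BJ22]{BJ22} S. Boucksom, M. Jonsson, Global pluripotential theory over a trivially valued field, Ann. Fac. Sci. Toulouse 31 (2022), 647--836.

\bibitem[BKMS15]{BKMS15} S. Boucksom, A. K\"uronya, C. Maclean, T. Szemberg, Vanishing sequences and Okounkov bodies, Math. Ann. 361 (2015), 811--834.

\bibitem[Bre11]{Bre11} E. Breuillard, A height gap theorem for finite subsets of $\GL_d(\overline{\mathbb Q})$ and nonamenable subgroups, Ann. of Math. 174 (2011), 1057--1110.

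\bibitem[CD06]{CD06} D. Calegari, N. M. Dunfield, An ascending HNN extension of a free group inside $\SL_2\mathbb C$, Proc. Amer. Math. Soc. 134 (2006), 3131--3136.

\bibitem[DK24]{DK24} F. D. Denissov, A. A. Klyachko, The centre of a finitely generated strongly verbally closed group is almost always pure, Quart. J. Math. 75 (2024), 1149--1156.

\bibitem[Don92]{Don92} S. Donkin, Invariants of several matrices, Invent. Math. 110 (1992), 389--401.

\bibitem[GS01]{GS01} M. Goldstein, W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001), 155--203.

\bibitem[Iva98]{Iva98} S. V. Ivanov, On certain elements of free groups, J. Algebra 204 (1998), 394--405.

\bibitem[K21]{K21} A. A. Klyachko, The Klein bottle group is not strongly verbally closed, though awfully close to being so, Canad. Math. Bull. 64 (2021), 491--497.

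\bibitem[KM18]{KM18} A. A. Klyachko, A. M. Mazhuga, Verbally closed virtually free subgroups, Sb. Math. 209 (2018), 850--856.

\bibitem[KMM18]{KMM18} A. A. Klyachko, A. M. Mazhuga, V. Yu. Miroshnichenko, Virtually free finite-normal-subgroup-free groups are strongly verbally closed, J. Algebra 510 (2018), 319--330.

\bibitem[KMO23]{KMO23} A. A. Klyachko, V. Yu. Miroshnichenko, A. Yu. Olshanskii, Finite and nilpotent strongly verbally closed groups, J. Algebra Appl. 22 (2023), 2350188.

\bibitem[Lee02]{Lee02} D. Lee, On certain C-test words for free groups, J. Algebra 247 (2002), 509--540.

\bibitem[Mah62]{Mah62} K. Mahler, On some inequalities for polynomials in several variables, J. London Math. Soc. 37 (1962), 341--344.

\bibitem[Mazh18]{Mazh18} A. M. Mazhuga, Strongly verbally closed groups, J. Algebra 493 (2018), 171--184.

\bibitem[Mazh19]{Mazh19} A. M. Mazhuga, Free products of groups are strongly verbally closed, Sb. Math. 210 (2019), 1456--1492.

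\bibitem[MO98]{MO98} K. V. Mikhajlovskii, A. Yu. Ol'shanskii, Some constructions relating to hyperbolic groups, London Math. Soc. Lecture Note Ser. 252 (1998), 263--290.

\bibitem[MR14]{MR14} A. Myasnikov, V. Roman'kov, Verbally closed subgroups of free groups, J. Group Theory 17 (2014), 29--40.

\bibitem[RT20]{RT20} V. A. Roman'kov, E. I. Timoshenko, Verbally closed subgroups of free solvable groups, Algebra and Logic 59 (2020), 253--265.

\bibitem[Ses77]{Ses77} C. S. Seshadri, Geometric reductivity over arbitrary base, Adv. Math. 26 (1977), 225--274.

\bibitem[Sus77]{Sus77} A. A. Suslin, On the structure of the special linear group over polynomial rings, Math. USSR Izv. 11 (1977), 221--238.

\end{thebibliography}

\end{document}
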